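\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Fractional Integration by a Telescoping Sum]{Fractional Integration of Divergence Free Fields by a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of Hernandez and Spector's inequality
\begin{align*}
\|I_\alpha F\|_{L^{d/(d-\alpha),1}(\R^d;\R^d)} \leq C\|F\|_{L^1(\R^d;\R^d)}, \qquad \Div F=0,
\end{align*}
for all $d\geq 2$ and $\alpha\in(0,d)$, and hence of the optimal Lorentz estimate for the Div-Curl system. The proof consists of one application of the divergence theorem, one comparison between two scales, and a telescoping sum. With the divergence theorem replaced by a brief compactness argument, it also gives Stolyarov's extension of the inequality to translation and dilation invariant spaces.
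\end{abstract}

\maketitle

\section{Introduction}

A divergence free current $F\in L^1(\R^3;\R^3)$ generates the magnetic field $Z=\curl(-\Delta)^{-1}F$, which solves
\begin{align}\label{system}
\curl Z=F,\qquad \Div Z=0 \qquad\text{in }\R^3.
\end{align}
The size of the kernel only places $Z$ in weak $L^{3/2}$. J.~Bourgain and H.~Brezis \cite{BB04,BB07} discovered that the constraint on $F$ places it in $L^{3/2}$, and they asked, in the periodic setting, whether it even belongs to the Lorentz space $L^{3/2,1}$ \cite[Open Problem 1]{BB07}. In Euclidean space F.~Hernandez and D.~Spector \cite{HS} showed that it does. Their main result is the following estimate for the Riesz potentials $I_\alpha=(-\Delta)^{-\alpha/2}$, and our purpose is to give it a simple proof.

\begin{theorem}[Hernandez--Spector]\label{main}
Given $d\geq2$ and $\alpha\in(0,d)$, there is $C=C(\alpha,d)$ such that every $F\in L^1(\R^d;\R^d)$ with vanishing distributional divergence satisfies
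\begin{align*}
\|I_\alpha F\|_{L^{d/(d-\alpha),1}(\R^d;\R^d)}\leq C\|F\|_{L^1(\R^d;\R^d)}.
\end{align*}
\end{theorem}

What we prove is the stronger inequality
\begin{align}\label{strong}
\int_0^\infty t^{\alpha-1}\|P_t\ast F\|_{L^{d/(d-\alpha),1}}\;dt\leq C\|F\|_{L^1},
\end{align}
where $P_t$ is the Poisson kernel. The estimates of \cite{HS} for elliptic systems follow from it without any use of singular integrals.

\begin{theorem}[Hernandez--Spector]\label{elliptic}
Let $d\geq3$, and let $F\in L^1(\R^d;\R^d)$ be divergence free. The solution $U=I_2F$ of $-\Delta U=F$ satisfies
\begin{align*}
\|U\|_{L^{d/(d-2),1}}+\|\nabla U\|_{L^{d/(d-1),1}}\leq C(d)\|F\|_{L^1}.
\end{align*}
If $d=3$, then $Z=\curl U$ solves \eqref{system}, and
\begin{align*}
\|Z\|_{L^{3/2,1}}+\sup_{y\in\R^3}\int_{\R^3}\frac{|Z(x)|}{|x-y|}\;dx\leq C\|F\|_{L^1}.
\end{align*}
\end{theorem}

The equation $\Div F=0$ enters through a single lemma. By exchanging that lemma for a softer one we also recover a theorem of D.~Stolyarov \cite{St22}.

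\begin{theorem}[Stolyarov]\label{general}
Let $\mathcal W$ be a closed linear subspace of $\mathcal S'(\R^d;\R^\ell)$ which is invariant under translations and dilations and contains no measure $e\delta_0$ with $e\in\R^\ell\setminus\{0\}$. For each $\alpha\in(0,d)$ there is $C=C(\alpha,d,\mathcal W)$ such that \eqref{strong} holds for all $F\in\mathcal W\cap L^1$.
\end{theorem}

Let us describe the idea of the proof. Fix $1<p<d/(d-\alpha)$, and let $\mathcal Q_r$ be the grid of cubes $r(j+[0,1)^d)$, $j\in\Z^d$. We measure the concentration of a field $f$ at scale $r$ by the Wiener amalgam norm
\begin{align}\label{amalgam}
S_r(f):=\bigg(\sum_{Q\in\mathcal Q_r}\Big(\int_Q|f|\Big)^p\bigg)^{1/p}\leq\|f\|_{L^1}.
\end{align}
For \eqref{strong} it is enough to show that the concentration of $F$, smoothed at scale $r$, is summable along a geometric sequence of scales. We deduce this from the fact that, for a large integer $N$ and every smooth, integrable, divergence free $f$,
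\begin{align}\label{contraction}
S_{r/N}(f)\leq\frac12\,S_r(P_r\ast f)+C_0\big(\|f\|_{L^1}-\|P_r\ast f\|_{L^1}\big).
\end{align}
When \eqref{contraction} is summed over the scales, the first term on the right is absorbed and the second telescopes.

The reason for \eqref{contraction} is that averaging loses mass wherever $f$ changes direction, while a divergence free field which keeps its direction has to spread along lines. In quantitative form this is the inequality
\begin{align}\label{local_intro}
\int_{B_\rho}|f|\leq\rho\int_{B_1}|f|+\bigg(\int_{B_1}|f|-\Big|\int_{B_1}f\Big|\bigg),\qquad 0<\rho\leq1,
\end{align}
for concentric balls. The small factor $\rho$ produces the $\frac12$ in \eqref{contraction}, and the term in parentheses produces the loss of mass.

Section~\ref{history} describes the earlier proofs and what we take from them. Section~\ref{preliminaries} fixes notation and lists the textbook facts on which we rely. In Section~\ref{lemmas} we prove \eqref{local_intro} and relate $S_r$ to the Lorentz norm, and in Section~\ref{contraction_section} we prove \eqref{contraction}. Theorems~\ref{main} and~\ref{elliptic} are proved in Section~\ref{proofs}. Section~\ref{invariant}, which is not needed for them, contains the proof of Theorem~\ref{general}.

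\section{Historical Remarks}\label{history}

The model for Theorem~\ref{main} is A.~Alvino's embedding of $W^{1,1}(\R^d)$ into $L^{d/(d-1),1}(\R^d)$ \cite{Alvino}. Its counterpart for Riesz potentials of curl free fields is due to Spector \cite{Spector}. For divergence free fields, J.~Van Schaftingen found an elementary proof of the Lebesgue estimate of Bourgain and Brezis \cite{VS04} and later reached every second Lorentz exponent greater than one \cite{VS10,VS13}. We know of two methods which reach the exponent one.

The first is that of \cite{HS}. By a theorem of S.~Smirnov \cite{Smirnov}, the field is approximated by averages of closed curves (see \cite{GHS20}). A surgery algorithm cuts these into loops which obey a uniform ball growth condition, and each loop is estimated with the help of a spanning surface. The estimate for one loop was simplified by Hernandez, B.~Rai\c{t}\u{a} and Spector \cite{HRS}, and the surgery by Y.-W.~B.~Chen, J.~Goodman, Hernandez and Spector \cite{CGHS}. In this form the method has been carried to compact manifolds \cite{GHS26}, which settles the question on the torus. All of these proofs pass through the atomic decomposition of divergence free measures into loops. That decomposition has its own interest, and we neither use it nor reprove it.

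The second is that of Stolyarov \cite{St22}. It transfers to $\R^d$ a martingale argument of R.~Ayoush, Stolyarov and M.~Wojciechowski \cite{ASW}, whose setting goes back to S.~Janson \cite{Janson}. Cubes are called convex or flat according to how much mass the heat flow loses near them. The convex cubes are controlled by a telescoping sum. The flat cubes require a strengthened form of a monotonicity formula of Bennett, Carbery and Tao, a compactness argument in weighted spaces, and a combinatorial analysis of graphs which link cubes within and across scales. The recent anisotropic extension \cite{St26} shortens several steps and keeps this structure.

Our proof is closer to the second method and owes it two central ideas: the losses of $L^1$ norm telescope, and a small loss makes the field nearly unidirectional, so that the constraint keeps it from concentrating. The heat kernel version of \eqref{strong} appears in \cite{St22} and, in integral form, in \cite{HRS}. The passage to the Lorentz norm from a smaller Lebesgue exponent is also used in \cite{St26}. The proof of \eqref{local_intro} imitates the monotonicity formula for minimal surfaces, and starts from an integration by parts of the kind used for Hardy inequalities in \cite{BVS}. What we add is the inequality \eqref{contraction} and its derivation from \eqref{local_intro}. Since \eqref{local_intro} holds for every ball and is linear in the loss of mass, no cubes have to be classified or arranged in trees. Since $\rho$ can be taken as small as we like, no sharp monotonicity formula for the semigroup is needed.

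\section{Preliminaries}\label{preliminaries}

Integrals without a domain are over $\R^d$, and $|\cdot|$ denotes the Euclidean norm of a vector or the Lebesgue measure of a set. The Poisson kernel
\begin{align*}
P_t(x)=\frac{c_d\,t}{(t^2+|x|^2)^{(d+1)/2}}
\end{align*}
has integral one and satisfies $P_s\ast P_t=P_{s+t}$ \cite[Chapter III]{Stein}. Differentiation gives $|\nabla P_t|\leq\frac{d+1}{2t}P_t$, and therefore, with $H=e^{(d+1)\sqrt d/2}$,
\begin{align}\label{harnack}
P_t(x)\leq HP_t(x')\qquad\text{whenever }|x-x'|\leq\sqrt d\,t.
\end{align}
For $\alpha\in(0,d)$ and $F\in L^1$ one has, almost everywhere,
\begin{align}\label{riesz}
I_\alpha F=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}P_t\ast F\;dt.
\end{align}
Indeed, a beta integral shows that the kernel of the operator on the right is the Riesz kernel $2^{-\alpha}\pi^{-d/2}\Gamma(\frac{d-\alpha}2)\Gamma(\frac\alpha2)^{-1}|x|^{\alpha-d}$.

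For $1<q<\infty$ we equip the Lorentz space $L^{q,1}$ with
\begin{align*}
\|f\|_{L^{q,1}}:=\int_0^\infty|\{|f|>\lambda\}|^{1/q}\;d\lambda.
\end{align*}
This is a rearrangement invariant Banach function norm \cite[Chapter 4, Section 4]{BS}, equivalent to the one in \cite{HS}. In particular Minkowski's integral inequality holds for it, and so $\|P_t\ast f\|_{L^{q,1}}\leq\|f\|_{L^{q,1}}$.

Finally, for an integrable vector field $f$ and a bounded weight $w\geq0$, we denote the defect in the triangle inequality by
\begin{align*}
D(f,w):=\int|f|\,w-\Big|\int f\,w\Big|\geq0.
\end{align*}
The defect increases with the weight: for any constant $K>0$,
\begin{align}\label{defect}
0\leq w\leq Kw'\quad\text{implies}\quad D(f,w)\leq KD(f,w').
\end{align}
This is a rearrangement of the inequality $|\int fKw'|\leq|\int fw|+\int|f|(Kw'-w)$.

\section{Estimates for Balls and Cubes}\label{lemmas}

We first prove \eqref{local_intro}. This is the only place where the divergence is used.

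\begin{lemma}\label{ball}
Let $f\in C^1\cap L^1(\R^d;\R^d)$ be divergence free. For all $z\in\R^d$ and $0<\rho\leq1$,
\begin{align*}
\int_{B_\rho(z)}|f|\leq\rho\int_{B_1(z)}|f|+D(f,\chi_{B_1(z)}).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ball}]
We may take $z=0$. Put $m(\rho)=\int_{B_\rho}|f|$ and $D=D(f,\chi_{B_1})$. As $f_i=\Div(y_if)$, the divergence theorem gives
\begin{align*}
\Big|\int_{B_\rho}f\;dy\Big|=\Big|\int_{\partial B_\rho}y\,(f\cdot\nu)\;d\sigma\Big|\leq\rho\int_{\partial B_\rho}|f|\;d\sigma=\rho\,m'(\rho).
\end{align*}
The left side equals $m(\rho)-D(f,\chi_{B_\rho})$, which for $\rho\leq1$ is at least $m(\rho)-D$ by \eqref{defect}. Hence $(m(\rho)-D)/\rho$ has nonnegative derivative on $(0,1]$, and so $m(\rho)-D\leq\rho\,(m(1)-D)\leq\rho\,m(1)$.
\end{proof}

The next lemma holds for arbitrary fields.

\begin{lemma}\label{lorentz}
Let $\alpha\in(0,d)$ and $1<p<q=d/(d-\alpha)$. For all $f\in L^1$ and $s\geq r>0$,
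\begin{align*}
\|P_s\ast f\|_{L^{q,1}}\leq\frac{Hq}{q-p}\,r^{-\alpha}S_r(f).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lorentz}]
Let $g$ be the function which on each $Q\in\mathcal Q_r$ equals the mean of $|f|$ over $Q$. By \eqref{harnack}, $P_s(x-\cdot)$ varies by at most the factor $H$ on each such cube, so that $|P_s\ast f|\leq HP_s\ast g$. With $h=r^{-d}S_r(f)$ we have $g\leq h$ and $\int g^p=r^dh^p$. Chebyshev's inequality now gives
\begin{align*}
\|P_s\ast f\|_{L^{q,1}}\leq H\|g\|_{L^{q,1}}\leq H\int_0^h\Big(\frac{r^dh^p}{\lambda^p}\Big)^{1/q}d\lambda=\frac{Hq}{q-p}\,r^{d/q}h,
\end{align*}
which is the claim because $d/q-d=-\alpha$.
\end{proof}

\section{The Contraction Lemma}\label{contraction_section}

\begin{lemma}\label{contraction_lemma}
Let $1<p<\infty$. There are an integer $N\geq2$ and a constant $C_0$, depending only on $d$ and $p$, such that
\begin{align*}
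S_{r/N}(f)\leq\frac12\,S_r(P_r\ast f)+C_0\big(\|f\|_{L^1}-\|P_r\ast f\|_{L^1}\big)
\end{align*}
for all $r>0$ and all divergence free $f\in C^1\cap L^1(\R^d;\R^d)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{contraction_lemma}]
Replacing $f$ by $r^df(r\,\cdot)$, we may assume $r=1$. Choose $K\geq1$ with $KP_1\geq1$ on $B_{1+\sqrt d}(0)$, put $A=(4K)^{1/(p-1)}$, and fix an integer $N\geq4AK\sqrt d$. Set
\begin{align*}
u=P_1\ast|f|,\qquad v=|P_1\ast f|,
\end{align*}
so that $u(x)-v(x)=D(f,P_1(x-\cdot))\geq0$.

Let $Q\in\mathcal Q_1$, and let $m_Q\in\R^{N^d}$ be the list of the integrals of $|f|$ over the cubes of $\mathcal Q_{1/N}$ contained in $Q$. Fix any $x\in Q$. Since $\chi_Q\leq KP_1(x-\cdot)$,
\begin{align}\label{ell_one}
\|m_Q\|_{\ell^1}\leq Ku(x).
\end{align}
Each of the small cubes lies in $B_{\sqrt d/N}(z)$, where $z\in Q$ is its center, and $\chi_{B_1(z)}\leq KP_1(x-\cdot)$. Thus Lemma~\ref{ball} with $\rho=\sqrt d/N\leq1/(4AK)$, together with \eqref{defect}, gives
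\begin{align}\label{ell_infty}
\|m_Q\|_{\ell^\infty}\leq\frac1{4A}\,u(x)+K\big(u(x)-v(x)\big).
\end{align}
On the other hand, by the choice of $A$,
\begin{align*}
\|m_Q\|_{\ell^p}\leq\|m_Q\|_{\ell^1}^{1/p}\|m_Q\|_{\ell^\infty}^{1-1/p}
&=\Big(\frac{\|m_Q\|_{\ell^1}}{4K}\Big)^{1/p}\big(A\|m_Q\|_{\ell^\infty}\big)^{1-1/p}\\
&\leq\frac{\|m_Q\|_{\ell^1}}{4K}+A\|m_Q\|_{\ell^\infty}.
\end{align*}
Inserting \eqref{ell_one} and \eqref{ell_infty} we find, with $C_0=AK+\frac12$,
\begin{align*}
\|m_Q\|_{\ell^p}\leq\frac12u(x)+AK\big(u(x)-v(x)\big)=\frac12v(x)+C_0\big(u(x)-v(x)\big).
\end{align*}
This holds for every $x$ in the unit cube $Q$, and so
\begin{align*}
\|m_Q\|_{\ell^p}\leq\frac12\int_Qv+C_0\int_Q(u-v).
\end{align*}
Now take the $\ell^p$ norm over $Q\in\mathcal Q_1$, and bound the $\ell^p$ norm of the last term by its $\ell^1$ norm. The result is
\begin{align*}
S_{1/N}(f)\leq\frac12\,S_1(P_1\ast f)+C_0\int(u-v).
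\end{align*}
As $\int u=\|f\|_{L^1}$ and $\int v=\|P_1\ast f\|_{L^1}$, the lemma is proved.
\end{proof}

\section{Riesz Potentials and Elliptic Systems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=d/(d-\alpha)$ and $p=(1+q)/2$, and take $N$ and $C_0$ from Lemma~\ref{contraction_lemma}. For $k\in\Z$ define
\begin{align*}
t_k=\sum_{j\leq k}N^j\leq2N^k,\qquad f_k=P_{t_k}\ast F,\qquad a_k=S_{N^k}(f_k),\qquad M_k=\|f_k\|_{L^1}.
\end{align*}
Each $f_k$ is smooth, integrable and divergence free, and $0\leq a_k\leq M_k\leq\|F\|_{L^1}$ by \eqref{amalgam}. Since $f_{k+1}=P_{N^{k+1}}\ast f_k$, Lemma~\ref{contraction_lemma} with $r=N^{k+1}$ states that $a_k\leq\frac12a_{k+1}+C_0(M_k-M_{k+1})$, or equivalently
\begin{align*}
a_k\leq(a_{k+1}-a_k)+2C_0(M_k-M_{k+1}).
\end{align*}
The right side telescopes over any finite interval of indices, and therefore
\begin{align}\label{sum}
\sum_{k\in\Z}a_k\leq(1+2C_0)\|F\|_{L^1}.
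\end{align}

If $3N^k\leq t\leq3N^{k+1}$, then $P_t\ast F=P_{t-t_k}\ast f_k$ with $t-t_k\geq N^k$. Lemma~\ref{lorentz} with $r=N^k$ thus yields
\begin{align*}
\int_{3N^k}^{3N^{k+1}}t^{\alpha-1}\|P_t\ast F\|_{L^{q,1}}\;dt\leq\frac{(3N)^\alpha}{\alpha}\,\frac{Hq}{q-p}\,a_k.
\end{align*}
Summing over $k$ and using \eqref{sum} we obtain \eqref{strong}. The theorem follows from \eqref{strong}, \eqref{riesz} and Minkowski's inequality.
\end{proof}

\begin{remark}
The lemmas were applied only to the smooth fields $f_k$. The same proof therefore covers divergence free finite vector measures $F$, with the total variation in place of $\|F\|_{L^1}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{elliptic}]
By \eqref{riesz}, $U=\int_0^\infty t\,P_t\ast F\;dt$, and \eqref{strong} with $\alpha=2$ gives the estimate for $U$. Writing $P_t=P_{t/2}\ast P_{t/2}$ and differentiating the first factor, we find
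\begin{align*}
t\,|\nabla(P_t\ast F)|\leq(d+1)\,P_{t/2}\ast|P_{t/2}\ast F|.
\end{align*}
Hence \eqref{strong} with $\alpha=1$ gives
\begin{align*}
\int_0^\infty t\,\|\nabla(P_t\ast F)\|_{L^{d/(d-1),1}}\;dt\leq C\|F\|_{L^1}.
\end{align*}
The integrals of $t\,P_t\ast F$ and of its gradient thus both converge absolutely in $L^1_{\mathrm{loc}}$. It follows that $\nabla U=\int_0^\infty t\,\nabla(P_t\ast F)\;dt$ as distributions, which proves the estimate for $\nabla U$ and shows that $\Div U=0$.

When $d=3$, the field $Z=\curl U$ satisfies $\Div Z=0$ and $\curl Z=-\Delta U+\nabla\Div U=F$, and its Lorentz norm is controlled by that of $\nabla U$. Finally, comparison with a ball of the same measure shows that $\int_E|x-y|^{-1}dx\leq C|E|^{2/3}$ for every measurable $E\subset\R^3$. Consequently
\[
\int\frac{|Z(x)|}{|x-y|}\;dx=\int_0^\infty\int_{\{|Z|>\lambda\}}\frac{dx}{|x-y|}\;d\lambda\leq C\|Z\|_{L^{3/2,1}}.\qedhere
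\]
\end{proof}

\section{Translation and Dilation Invariant Spaces}\label{invariant}

Throughout this section $\mathcal W$ is as in Theorem~\ref{general}. The following lemma takes the place of Lemma~\ref{ball}. The idea of extracting a limit of the form $e\mu$ with $\mu\geq0$ is taken from \cite{St22}.

\begin{lemma}\label{soft}
For every $\eta>0$ there are $\rho>0$ and $C_\eta<\infty$ such that
\begin{align*}
\int_{B_\rho(0)}|f|\leq\eta\int|f|\,P_1+C_\eta D(f,P_1)\qquad\text{for all }f\in\mathcal W\cap L^1.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{soft}]
If this fails for some $\eta$, there are $f_n\in\mathcal W\cap L^1$ with
\begin{align}\label{contradiction}
\int|f_n|\,P_1=1,\qquad\int_{B_{1/n}(0)}|f_n|>\eta+nD(f_n,P_1).
\end{align}
The integrals over $B_{1/n}(0)$ are bounded, so $D(f_n,P_1)\to0$. After passing to a subsequence, $\int f_nP_1$ converges to a unit vector $e$, and the probability measures $|f_n|P_1\,dx$ converge weakly-star in $C_0(\R^d)^*$ to a finite measure, which we write as $P_1\mu$ with $\mu\geq0$. By \eqref{contradiction} every closed ball about the origin has $\mu$-measure at least $\eta$, whence $\mu(\{0\})\geq\eta$.

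The identity $\big|f_n-|f_n|e\big|^2=2|f_n|(|f_n|-e\cdot f_n)$ and the Cauchy--Schwarz inequality give
\begin{align*}
\Big(\int\big|f_n-|f_n|e\big|\,P_1\Big)^2\leq2\Big(1-e\cdot\int f_nP_1\Big)\to0.
\end{align*}
Since $\varphi/P_1\in C_0(\R^d)$ for every Schwartz function $\varphi$, we conclude that $f_n\to e\mu$ in $\mathcal S'$, and so $e\mu\in\mathcal W$. Moreover $|\varphi(\lambda y)|\leq C_\varphi P_1(y)$ for $\lambda\geq1$, so that by dominated convergence
\begin{align*}
\lim_{\lambda\to\infty}\int\varphi(\lambda y)\;d\mu(y)=\mu(\{0\})\,\varphi(0).
\end{align*}
Thus $\mu(\{0\})\,e\delta_0$ is a limit of dilates of $e\mu$. It therefore belongs to $\mathcal W$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first check that Lemma~\ref{contraction_lemma} holds for $f\in\mathcal W\cap L^1$, with constants which also depend on $\mathcal W$. By dilation invariance we may again take $r=1$, and we keep the notation $K,A,u,v,m_Q$. Apply Lemma~\ref{soft} with $\eta=1/(4AH)$, and choose the integer $N\geq2$ so that $\sqrt d/N\leq\rho$. For $x,z\in Q\in\mathcal Q_1$ we have $P_1(z-\cdot)\leq HP_1(x-\cdot)$ by \eqref{harnack}. Hence Lemma~\ref{soft} for the translates $f(z+\cdot)$, together with \eqref{defect}, gives
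\begin{align*}
\|m_Q\|_{\ell^\infty}\leq\frac1{4A}\,u(x)+HC_\eta\big(u(x)-v(x)\big).
\end{align*}
This is \eqref{ell_infty} with $HC_\eta$ in place of $K$. The remainder of that proof is unchanged, and yields $C_0=AHC_\eta+\frac12$.

Now $\mathcal W\cap L^1$ is a closed, translation invariant subspace of $L^1$, and so it is preserved by convolution with $P_t$. The fields $f_k$ in the proof of Theorem~\ref{main} thus belong to it, and that proof gives \eqref{strong}.
\end{proof}

\begin{remark}
Stolyarov states his theorem on the Besov-Lorentz scale, and this form follows from \eqref{strong} as in \cite{St22,HRS}. Let $\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$, and write $\psi_t=t^{-d}\psi(\cdot/t)$. Then $\psi_t\ast I_\alpha F=t^\alpha\phi_t\ast P_t\ast F$, where $\phi$ is the Schwartz function with $\widehat\phi(\xi)=(2\pi|\xi|)^{-\alpha}e^{2\pi|\xi|}\widehat\psi(\xi)$. As the Lorentz norm of $P_t\ast F$ is nonincreasing in $t$, \eqref{strong} implies
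\begin{align*}
\sum_{j\in\Z}\|\psi_{2^j}\ast I_\alpha F\|_{L^{d/(d-\alpha),1}}\leq C\|F\|_{L^1}.
\end{align*}
\end{remark}

\end{document}
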